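\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\emax}{\eta_{\rm max}}
\newcommand{\G}{{\cal G}}
\newcommand{\nb}{\langle n\rangle}

\begin{document}
\title{Optimal constrained reconstruction of multimode photon distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the photon distribution of an $M$-mode Gaussian field of bounded energy can be reconstructed from $N$ on/off detections with efficiencies up to $\emax$. The minimax error in total variation is $N^{-1/2}\exp[(g+o(1))\min\{4M,\log N/\log\log N\}]$, where $\cosh g=4/\emax-1$. The argument of the exponential is halved for displaced multithermal fields, such as one branch of seeded parametric down-conversion (PDC). The error is thus $N^{-1/2+o(1)}$ for any number of modes. It is attained by a maximum-likelihood (MaxLik) estimate with an energy penalty whose multiplier needs no calibration. The mode-independent bound is also attained by two linear programs, which apply to some non-Gaussian fields as well.
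\end{abstract}

\section{Introduction}
\label{s:intro}

Photon statistics are a basic diagnostic of the sources used in quantum optics and quantum information. They can be recovered without a photon counter, by recording how often an on/off detector stays silent behind a set of calibrated attenuators and inverting the data by MaxLik \cite{mog,rossi,zambra}. The inversion is ill conditioned, however. Brida {\em et al.} \cite{brida} found that, for fields with many modes, quite different distributions fit the same data. They added an energy term to the likelihood, tuned its multiplier through a fit to a model of the source, and obtained good reconstructions of seeded PDC with about $7\times10^5$ modes. They gave no bound on the error.

Later studies introduced entropy regularization \cite{hlousek} and computed the range of distributions compatible with exact click probabilities \cite{fiurasek}. It has also become clear that an energy constraint alone is a weak remedy. For any transmissivity below one and small $t$, there are two distributions of mean at most one, at total variation distance of order at least $1/\log(1/t)$, whose attenuated versions are within $t$ of each other \cite{jpw}. Taking $t=1/(2N)$ shows that the worst-case error cannot fall faster than $1/\log N$, even with a lossy photon counter.

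Other works exploit the structure of the field. On/off detectors give access to the squeezing and purity of Gaussian states \cite{fc}, and fits with a few thermal, Poissonian and single-photon modes reveal the composition of a source \cite{gold,bur,knoll}. Closest to the present setting, Avagyan, Knill and Glancy \cite{akg1,akg2} showed that finitely many exact photon probabilities determine the covariance spectrum and the absolute displacements of an $M$-mode Gaussian state. To our knowledge, no finite-sample guarantee that survives the limit of many modes has been published.

In this paper we obtain such a guarantee and show that it is optimal. We assume that the field is Gaussian and has bounded energy, while its occupations, squeezing and displacements are arbitrary and its number of modes may be unknown. The error is then $N^{-1/2+o(1)}$ instead of $1/\log N$. We also find the leading correction to $N^{-1/2}$, including its constant. It grows exponentially with $M$, which quantifies the difficulty met in \cite{brida}, and then saturates, because finite energy allows only a few modes to be bright.

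Section \ref{s:alg} describes the constrained MaxLik algorithm and states the results. Section \ref{s:acc} bounds its error, and Section \ref{s:opt} shows that no strategy does better. Section \ref{s:lp} gives an implementation by linear programming, and Section \ref{s:end} contains some final remarks.

\section{Constrained MaxLik algorithm for Gaussian fields}
\label{s:alg}

Let $\varrho_n$ be the distribution of the total photon number. A detector of efficiency $\eta$ gives the outcome ``off'' with probability
\begin{equation}\label{off}
p(\eta)=\sum_n(1-\eta)^n\varrho_n .
\end{equation}
We allow efficiencies $0\le\eta\le\emax<1$, and define $g>0$ by
\begin{equation}
\cosh g=4/\emax-1 .
\end{equation}
Errors are measured by $d(\varrho,\tilde\varrho)=\frac12\sum_n|\varrho_n-\tilde\varrho_n|$. The fidelity used in \cite{brida} is at least $1-d$.

We treat two classes of fields, labelled by $\kappa=1,2$. The class $\G_2(M)$ contains all the Gaussian states of $M$ modes. The class $\G_1(M)$ contains the products of $M$ displaced thermal states, up to a passive linear transformation. The classes increase with $M$, since vacuum modes can be added, and $M=\infty$ denotes their union. The overlap of an attenuated Gaussian state with the vacuum \cite{weed,akg1} gives $p(\eta)=e^{-\eta\phi(\eta)}$, with
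\begin{equation}\label{model}
\eta\phi(\eta)=\sum_{j=1}^{m}\left[\frac1\kappa\log(1+\eta\lambda_j)+\frac{\eta\, w_j}{1+\eta\lambda_j}\right],
\qquad m=\kappa M .
\end{equation}
For $\kappa=1$, $\lambda_j\ge0$ are the thermal occupations and $w_j=|\alpha_j|^2$ the coherent ones. For $\kappa=2$, $\lambda_j+\frac12$ are the eigenvalues of the covariance matrix $V$ (equal to $\frac12 I$ for the vacuum), and $2w_j$ is the squared displacement along the $j$-th eigenvector. In both cases the energy is $\nb=\sum_j(\lambda_j/\kappa+w_j)$. The seeded PDC model of \cite{brida} is the case $\kappa=1$ with equal $\lambda_j$ and a single nonzero $w_j$.

The algorithm uses $K\ge4$ efficiencies, placed at the Chebyshev nodes
\begin{equation}\label{nodes}
\eta_\nu=\emax\sin^2\frac{(2\nu-1)\pi}{4K},\qquad \nu=1,\ldots,K .
\end{equation}
Given $N\ge K$ independent copies of the field, we make $N_x=\lfloor N/K\rfloor$ detections at each node and record the ``off'' frequencies $f_\nu$. As in \cite{brida}, we subtract an energy term from the loglikelihood, here the full binomial one:
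\begin{equation}\label{Lb}
{\sf L}_\beta=\frac1K\sum_\nu\Big\{f_\nu\log p(\eta_\nu)+(1-f_\nu)\log[1-p(\eta_\nu)]\Big\}-\beta\nb .
\end{equation}
For a confidence level $1-\delta$ we set
\begin{equation}\label{beta}
\beta=\frac{2\,[K\log3+\log(1/\delta)]}{KN_x}.
\end{equation}
The estimate $\hat\varrho$ is the photon distribution of any state of $\G_\kappa(M)$ whose ${\sf L}_\beta$ is within $\beta$ of the supremum over that class. The energy of the input is not used, and one may take $M=\infty$.

From now on we fix $E>0$. The symbols $C,c$ denote positive constants, which may change from line to line and depend only on $E$ and $\emax$. In particular they never depend on $M$, $K$ or $N$. We put $\chi=0$ if $K\ge2\kappa M+3$, and $\chi=1$ otherwise.

\medskip\noindent{\bf Theorem 1.} {\em For every input in $\G_\kappa(M)$ with $\nb\le E$, with probability at least $1-\delta$,}
\begin{equation}\label{upper}
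d(\hat\varrho,\varrho)\le e^{gK+C\sqrt K}\sqrt{\frac{\log(e/\delta)}{N}}+\chi\left(\frac CK\right)^{K/\kappa}.
\end{equation}

To choose $K$, we define
\begin{equation}\label{KN}
\ell=\frac{\log N}{\log\log N},\qquad
K_N=\left\lceil\frac{\kappa\ell}{2}\left(1+\frac1{\sqrt{\log\log N}}\right)\right\rceil .
\end{equation}
Since $\log K_N=\log\log N-\log\log\log N+O(1)$, for any fixed $C$ and all large $N$ we have
\begin{equation}\label{tail}
(C/K_N)^{K_N/\kappa}\le N^{-1/2}.
\end{equation}
The last term of Eq.~(\ref{upper}) is therefore negligible for $K=\min\{2\kappa M+3,K_N\}$.

We compare this algorithm with all the strategies that make $N$ on/off detections, each at an efficiency in $[0,\emax]$ that may depend on the previous outcomes. Let $\epsilon_\kappa(N,M)$ be the infimum of the $\epsilon$ for which some strategy achieves $d\le\epsilon$, with probability at least $0.9$, on every input in $\G_\kappa(M)$ with $\nb\le E$. Our main result is the following.

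\medskip\noindent{\bf Theorem 2.} {\em As $N$ and $M$ tend to infinity, at any relative speed and with $M=\infty$ allowed,}
\begin{equation}\label{main}
\epsilon_\kappa(N,M)=\frac1{\sqrt N}\exp\left[\big(g+o(1)\big)\,\frac\kappa2\min\left\{4M,\frac{\log N}{\log\log N}\right\}\right].
\end{equation}
{\em The constrained MaxLik algorithm with $K=\min\{2\kappa M+3,K_N\}$ and $\delta=0.1$ attains this error.}
\medskip

The upper bound in Eq.~(\ref{main}) follows at once from Eqs.~(\ref{upper}) and (\ref{tail}). For fixed $M$, Eq.~(\ref{upper}) gives the rate $N^{-1/2}$ with no logarithmic factor.

\section{Accuracy of the reconstruction}
\label{s:acc}

Theorem 1 rests on a stability estimate. {\em If two states of $\G_\kappa(M)$ with $\nb\le E$ satisfy $|p(\eta_\nu)-\tilde p(\eta_\nu)|\le\varepsilon$ at the $K\ge4$ nodes (\ref{nodes}), then}
\begin{equation}\label{stab}
d(\varrho,\tilde\varrho)\le e^{gK+C\sqrt K}\,\varepsilon+\chi\,(C/K)^{K/\kappa}.
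\end{equation}
To prove it we extend $p$ to complex $\eta$, because $\varrho$ is encoded in its values on the circle $|1-\eta|=1$. Chebyshev extrapolation of noisy analytic functions is studied in \cite{dt,bdm}, and pairing a signed measure with a polynomial of the same sign is a classical device of moment theory \cite{ks}. The point here is that $\phi$ has singularities arbitrarily close to the circle as $E$ grows, but finite energy limits their number.

\paragraph{Consequences of finite energy.}
For $\kappa=2$, Williamson's theorem and the uncertainty principle give $V\ge\frac12SS^T$ with $S$ symplectic \cite{weed}. The eigenvalues of $SS^T$ come in reciprocal pairs, so ${\rm Tr}\,V^{-1}\le4\,{\rm Tr}\,V$. This inequality reads
\[
\sum_j\frac{\lambda_j^2}{1+2\lambda_j}\le\sum_j\lambda_j .
\]
Hence $0\le\sum_j\lambda_j\le2E$. Each term on the left is at most $2E$, which keeps $\lambda_j$ away from $-\frac12$ and from infinity. It follows that
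\begin{equation}\label{energy}
\lambda_j\in\Lambda=[-\tfrac12+c,\,C],\qquad \sum_j|\lambda_j|^\kappa\le C,\qquad \sum_jw_j\le E .
\end{equation}
For $\kappa=1$ these bounds are immediate.

We now rewrite Eq.~(\ref{model}) as
\begin{equation}\label{mu}
\phi(\eta)=\int\frac{\mu(d\lambda)}{1+\eta\lambda},\qquad
\mu=\sum_j\left[\frac{{\bf 1}_{\lambda<\lambda_j}-{\bf 1}_{\lambda<0}}{\kappa}\,d\lambda+w_j\delta_{\lambda_j}\right].
\end{equation}
The signed measure $\mu$ is supported in $\Lambda$, has total mass $\nb$, and satisfies $\int|\lambda|\,|\mu|(d\lambda)\le C$ by Eq.~(\ref{energy}). Since ${\rm Re}(1+\eta\lambda)\ge1+\lambda-|1-\eta||\lambda|$, there is $R\in(1,2]$, depending only on $E$, such that
\begin{equation}\label{disc}
|1+\eta\lambda|\ge c,\qquad|\phi(\eta)|\le C\qquad\text{for }\lambda\in\Lambda,\ |1-\eta|\le R .
\end{equation}
The second bound comes from $\phi=\nb-\eta\int\lambda\,\mu(d\lambda)/(1+\eta\lambda)$. Thus $p$ is analytic and bounded on this disc, and $\sum_n\varrho_nR^n\le C$.

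\paragraph{Sign changes.}
Consider two states with the same finite $m$, adding vacuum modes if necessary, and let $\sigma=\mu-\tilde\mu$. We claim that for every $k\ge1$ there are a polynomial $q(\lambda)=\prod_{i=1}^k(\lambda-t_i)$ with $t_i\in\Lambda$, and a number $0\le\tau\le\min_i|t_i|$, such that:
\begin{itemize}
\item[(i)] $\sum_i|t_i|^\kappa\le C$;
\item[(ii)] the measure $q\sigma$ has constant sign outside $[-\tau,\tau]$;
\item[(iii)] $\tau=0$ if $k\ge2m$.
\end{itemize}

Merge the two spectra into a list $y_1\ge\cdots\ge y_{2m}$. Put $e_i=1$ if $y_i$ comes from the first state and $e_i=-1$ otherwise. The walk $H_i=e_1+\cdots+e_i$ starts and ends at zero. The measure $\sigma$ consists of the density $H_i/\kappa$ on each interval $(y_{i+1},y_i)$, and of a mass at each $y_i$ that vanishes or has the sign $e_i$.

Call step $i$ inward if $|H_i|<|H_{i-1}|$; there are exactly $m$ such steps. Give an inward step the multiplicity $d_i=1$ if the walk crosses zero there, that is, if $i<2m$ and $H_{i-1}H_{i+1}<0$. Give the other inward steps $d_i=2$, and the remaining steps $d_i=0$. The polynomial $q_0=e_1\prod_i(\lambda-y_i)^{d_i}$ has degree at most $2m$. On $[y_{i+1},y_i]$ its weak sign is $e_1(-1)^{d_1+\cdots+d_i}$, which is the sign of $H_i$ whenever $H_i\ne0$. At an inward step $q_0(y_i)=0$, and at any other step $e_i$ is the sign of $H_i$. Therefore $q_0\sigma\ge0$.

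If $\deg q_0$ and $k$ have different parity, add one zero at the right end of $\Lambda$. Then add pairs of zeros at the origin until the degree is at least $k$. The product with $\sigma$ still has constant sign. Finally, keep the $k$ zeros of largest modulus, and let $\tau$ be the largest modulus discarded, with $\tau=0$ if none is. The discarded factor has even degree, so it is positive outside $[-\tau,\tau]$, which gives (ii). Nothing is discarded when $k\ge2m$, which gives (iii). Each $y_i$ is used at most twice, so (i) follows from Eq.~(\ref{energy}).

\paragraph{Extrapolation.}
Let $T_k$ be the Chebyshev polynomials and $\xi=2\eta/\emax-1$. The Lagrange basis for the nodes (\ref{nodes}) is $l_\nu(\eta)=K^{-1}[1+2\sum_{k=1}^{K-1}T_k(\xi_\nu)T_k(\xi)]$. If $|1-\eta|\le1+1/K$, then $|\eta|+|\eta-\emax|\le4-\emax+2/K$. So $\xi$ lies within the ellipse with foci $\pm1$ and semi-major axis $\cosh(g+C/K)$, where $|T_k(\xi)|\le e^{k(g+C/K)}$. Consequently
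\begin{equation}\label{leb}
\sum_\nu|l_\nu(\eta)|\le
\begin{cases}2K,&0\le\eta\le\emax,\\ CKe^{gK},&|1-\eta|\le1+1/K .\end{cases}
\end{equation}

Apply the claim with $k=K-3$, and define
\[
Q(\eta)=\prod_{i=1}^k(1+\eta t_i),\qquad W(\lambda)=\prod_{\nu=1}^K(1+\eta_\nu\lambda),\qquad h=Q\,(\phi-\tilde\phi).
\]
By (i) and the Cauchy--Schwarz inequality, $\sum_i|t_i|\le C\sqrt K$. With Eq.~(\ref{disc}) this gives $|Q|^{\pm1}\le e^{C\sqrt K}$ on the disc $|1-\eta|\le R$. Since $p,\tilde p\ge c$ at the nodes and $\eta_\nu\ge c/K^2$, the hypothesis of Eq.~(\ref{stab}) yields
\begin{equation}\label{hn}
|h(\eta_\nu)|\le e^{C\sqrt K}\varepsilon .
\end{equation}

For $\lambda\neq0$, the function $Q(\eta)/(1+\eta\lambda)$ equals $\lambda^{-k}q(\lambda)/(1+\eta\lambda)$ plus a polynomial in $\eta$ of degree less than $k$. The divided difference of $1/(1+\eta\lambda)$ at the $K$ nodes is $(-\lambda)^{K-1}/W(\lambda)$. The divided differences of $h$ are therefore
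\begin{align}
h[\eta_1,\ldots,\eta_K]&=(-1)^{K-1}\int\frac{\lambda^2q(\lambda)}{W(\lambda)}\,\sigma(d\lambda),\label{dd1}\\
h[\eta_1,\ldots,\eta_K,\eta]&=(-1)^{K}\int\frac{\lambda}{1+\eta\lambda}\,\frac{\lambda^2q(\lambda)}{W(\lambda)}\,\sigma(d\lambda).\label{dd2}
\end{align}
A mass at $\lambda=0$ contributes to neither side. By (ii), there is no cancellation in Eq.~(\ref{dd1}) outside $[-\tau,\tau]$. Since $|\lambda/(1+\eta\lambda)|\le C$, we get
\begin{equation}\label{dd3}
\big|h[\eta_1,\ldots,\eta_K,\eta]\big|\le C\,\big|h[\eta_1,\ldots,\eta_K]\big|+C\int_{|\lambda|\le\tau}\frac{\lambda^2|q|}{W}\,|\sigma|(d\lambda).
\end{equation}
In the last integral $W\ge2^{-K}$, and (i) with the inequality of arithmetic and geometric means gives $|q|\le2^k\prod_i|t_i|\le2^k(C/k)^{k/\kappa}$. Moreover $\int\lambda^2|\sigma|(d\lambda)\le C$. Taking (iii) into account, the integral is at most $\chi\,(C/K)^{K/\kappa}$.

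Let $\omega(\eta)=\prod_\nu(\eta-\eta_\nu)$, so that $|\omega|\le3^K$ on the disc. We use the interpolation identities
\begin{gather*}
h(\eta)=\sum_\nu l_\nu(\eta)h(\eta_\nu)+\omega(\eta)\,h[\eta_1,\ldots,\eta_K,\eta],\\
\omega(\eta)\,h[\eta_1,\ldots,\eta_K]=\sum_\nu(\eta-\eta_\nu)\,l_\nu(\eta)h(\eta_\nu).
\end{gather*}
Together with Eqs.~(\ref{leb}), (\ref{hn}) and (\ref{dd3}), they bound $|h|$ on the circle $|1-\eta|=1+(R-1)/K$ by the right-hand side of Eq.~(\ref{stab}). The same bound, with a larger $C$, holds there for $|p-\tilde p|\le C|h/Q|$. Cauchy's estimate for the coefficients in Eq.~(\ref{off}) bounds $d$ by $CK$ times the maximum of $|p-\tilde p|$ on this circle. Absorbing this factor proves Eq.~(\ref{stab}).

\paragraph{Statistical fluctuations.}
Let $D(f\|p)$ be the binary relative entropy, and $Z=K^{-1}\sum_\nu D(f_\nu\|p(\eta_\nu))$. Up to a term that depends only on the data, ${\sf L}_\beta=-Z-\beta\nb$. For the true state, Chernoff's bound gives ${\rm Prob}[N_xD(f_\nu\|p(\eta_\nu))>t]\le2e^{-t}$, so $\exp(N_xD/2)$ has mean at most $3$. By independence and Markov's inequality,
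\[
{\rm Prob}[Z>\beta]\le3^Ke^{-KN_x\beta/2}=\delta .
\]
When $Z\le\beta$, comparing the estimate with the true state gives
\[
\hat Z+\beta\nb_{\hat\varrho}\le Z+\beta E+\beta\le\beta(E+2).
\]
The estimate thus has energy at most $E+2$. Pinsker's inequality, applied to both states, gives
\[
|\hat p(\eta_\nu)-p(\eta_\nu)|\le C\sqrt{K\beta}\le CK\sqrt{\log(e/\delta)/N}.
\]
Equation~(\ref{stab}), with $E+2$ in place of $E$, now proves Theorem 1.

\section{Test of optimality}
\label{s:opt}

To prove the lower bound in Theorem 2 we use Le Cam's two-point method \cite{tsy}. We construct two physical states whose ``off'' probabilities nearly coincide at all the available efficiencies, but whose parities $p(2)=\sum_n(-1)^n\varrho_n$ differ by a much larger amount. They occupy $M'=\min\{M,\lfloor\ell/4\rfloor\}$ modes, and in this section $m=\kappa M'$.

\paragraph{A box of physical states.}
Let $\theta=\min\{1/16,E/4\}$. For $\kappa=1$ we take the spacing $s=\theta/m^2$ and the reference values $\lambda_j=js$. For $\kappa=2$ we take $s=\theta M'^{-3/2}$ and $u=M's\le1/16$, and assign to the two quadratures of the $j$-th mode the reference values
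\[
\lambda_j^-=-js,\qquad\lambda_j^+=(j+1)s+16u^2 .
\]
In both cases the $m$ reference values are at least $s$ apart, and $ms\ge c\,m^{-1/\kappa}$. Consider the box in which each $\lambda_j$ is within $s/8$ of its reference value, and each $w_j$ is within $E/(8m)$ of $E/(4m)$.

Every point of the box is a state of $\G_\kappa(M')$. This is clear for $\kappa=1$. For $\kappa=2$ we have $0<\lambda_j^+\le4u$ and $-2u\le\lambda_j^-<0$, so
\[
\lambda_j^++\lambda_j^-\ge16u^2\ge2\lambda_j^+|\lambda_j^-| .
\]
This is the uncertainty relation $(1+2\lambda_j^+)(1+2\lambda_j^-)\ge1$. In both cases $|\lambda_j|\le1/4$ and $\nb\le2\theta+3E/8\le E$.

\paragraph{A nearly invisible path.}
Let $T(\eta)=T_{2m-1}(2\eta/\emax-1)$. The polynomial $T^*(y)=y^{2m-1}T(-1/y)$ is bounded by $C^m$ for $|y|\le1$. At each point of the box we expand
\begin{equation}\label{pf}
\frac{T^*(y)}{\prod_j(y-\lambda_j)^2}=\sum_j\left[\frac{\alpha_j}{y-\lambda_j}+\frac{\gamma_j}{(y-\lambda_j)^2}\right].
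\end{equation}
Label the $\lambda_j$ in increasing order. On the circle $|y-\lambda_j|=s/4$ we have $|y-\lambda_i|\ge|i-j|s/2$, so
\[
\prod_i|y-\lambda_i|\ge(s/4)^m(j-1)!\,(m-j)!\ge(cms)^m .
\]
Cauchy's formula then gives $|\alpha_j|,|\gamma_j|\le(Cm)^{2m/\kappa}$.

Starting from the centre of the box, we let the parameters evolve according to
\[
\dot\lambda_j=\gamma_j/w_j,\qquad\dot w_j=\alpha_j-\dot\lambda_j/\kappa .
\]
This vector field is smooth and bounded by $(Cm)^{2m/\kappa}$, and the sides of the box are at least $c/m^2$. The solution therefore stays in the box up to the time $(Cm)^{-2m/\kappa}$, with a larger $C$. For large $N$ this time exceeds $N^{-1/2}$, because $2m/\kappa=2M'\le\ell/2$ and $\log(Cm)\le\log\log N$.

With $y=-1/\eta$ we have $1/(1+\eta\lambda)=y/(y-\lambda)$. Differentiating Eq.~(\ref{model}) shows that $\partial_t\phi$ is $y$ times the right-hand side of Eq.~(\ref{pf}). Hence the states at times $0$ and $t\le N^{-1/2}$ satisfy the exact relation
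\begin{equation}\label{path}
\tilde\phi(\eta)-\phi(\eta)=T(\eta)\int_0^t\frac{dt'}{\prod_j[1+\eta\lambda_j(t')]^2}.
\end{equation}
For $0\le\eta\le2$ the integrand lies between $e^{-C\sqrt m}$ and $e^{C\sqrt m}$, since $\sum_j|\lambda_j|\le C\sqrt m$.

\paragraph{Comparison of the two states.}
On $[0,\emax]$ we have $|T|\le1$, so $|p-\tilde p|\le\eta\,t\,e^{C\sqrt m}$. The logarithms in Eq.~(\ref{model}) have a nonnegative sum, because they describe the undisplaced state. Thus $\eta\tilde\phi\ge c\eta$ and $\tilde p(1-\tilde p)\ge c\eta$. The relative entropy of one detection is at most
\[
\frac{(p-\tilde p)^2}{\tilde p(1-\tilde p)}\le t^2e^{C\sqrt m}
\]
at every efficiency. By the chain rule, the relative entropy of the whole record is at most $Nt^2e^{C\sqrt m}$, also for adaptive strategies. We choose $t=N^{-1/2}e^{-C_1\sqrt m}$, with $C_1$ so large that this is at most $1/2$. By Pinsker's inequality, the two error probabilities of any test between the states then add up to at least $1/2$. So no strategy can have an error below $d(\varrho,\tilde\varrho)/2$ with probability $0.9$ on both.

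On the other hand $T(2)=\cosh[(2m-1)g]$, and $\phi(2)$, $\tilde\phi(2)$ are real and bounded. Equation~(\ref{path}) gives
\[
2d(\varrho,\tilde\varrho)\ge|p(2)-\tilde p(2)|\ge c\,|\phi(2)-\tilde\phi(2)|\ge N^{-1/2}e^{2mg-C\sqrt m}.
\]
Since $2m=\frac\kappa2\min\{4M,\ell\}+O(1)$, the proof of Theorem 2 is complete.

\section{Reconstruction by linear programming}
\label{s:lp}

Maximizing ${\sf L}_\beta$ over the mode parameters is not a convex problem. We now show that, given a bound on the energy, the mode-independent error can be reached without estimating those parameters. The idea, familiar from Prony and Pad\'e approximation, is to fit first a linear equation satisfied by the signal.

We fix $C_0>0$ and $R\in(1,2]$, on which the constants may depend in this section. We assume only that $\sum_n\varrho_nR^n\le C_0$, and that there are entire functions $A,B$, real on the real axis, with
\begin{equation}\label{ode}
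Ap'+Bp=0,\qquad A(0)=1,\qquad|A(\eta)|,|B(\eta)|\le e^{C_0(1+|\eta|^\kappa)} .
\end{equation}

The states of $\G_\kappa(\infty)$ with $\nb\le E$ satisfy these conditions, with $C_0$ and $R$ depending only on $E$. Indeed, take $A=\prod_j[(1+\eta\lambda_j)e^{-\eta\lambda_j}]^2$ and
\[
B=A\,(\eta\phi)'=A\left\{\frac1\kappa\sum_j\lambda_j+\sum_j\left[\frac{w_j}{(1+\eta\lambda_j)^2}-\frac{\eta\lambda_j^2}{\kappa(1+\eta\lambda_j)}\right]\right\}.
\]
The poles cancel, and the growth bound follows from Eq.~(\ref{energy}) and $|(1+y)e^{-y}|\le e^{2|y|^\kappa}$.

One may also add any number of independent single-photon emitters, with emission probabilities $\pi_j$ such that $\sum_j\pi_j\le E$. This multiplies $p$ by $P=\prod_j(1-\eta\pi_j)$ and replaces $(A,B)$ by $(AP,\,BP-AP')$. Since $|P|\le e^{E|\eta|}$ and $|P'|\le Ee^{E|\eta|}$, only $C_0$ changes. The sources considered in \cite{gold,knoll} are therefore covered.

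By Cauchy's estimate on $|\eta|=k^{1/\kappa}$, the $k$-th Taylor coefficients of $A$ and $B$ are bounded by $c_k=e^{C_0(1+k)}k^{-k/\kappa}$, with $c_0=e^{C_0}$. Let $J=\lceil\log^2N\rceil$. We measure at the nodes (\ref{nodes}) with $K=J$, and call $f$ the polynomial of degree less than $J$ that interpolates the frequencies. We then solve two problems.
\begin{enumerate}
\item Find real polynomials $a,b$ of degree less than $J$, with $a(0)=1$ and coefficients $|a_k|,|b_k|\le c_k$, that minimize the maximum of $|af'+bf|$ over the $2J$ Chebyshev nodes of $[0,\emax]$.
\item Find a probability vector $(\hat\varrho_0,\ldots,\hat\varrho_{J-1})$ that minimizes $\|a\hat p'+b\hat p\|_1$. Here $\hat p$ is given by Eq.~(\ref{off}), and $\|\cdot\|_1$ is the sum of the moduli of the coefficients in powers of $1-\eta$.
\end{enumerate}
Both are linear programs with $O(\log^2N)$ variables and constraints.

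\medskip\noindent{\bf Theorem 3.} {\em Uniformly over the distributions just described, with probability tending to one as $N\to\infty$,}
\begin{equation}\label{lp}
d(\hat\varrho,\varrho)\le N^{-1/2}\exp\left[\big(g+o(1)\big)\,\frac\kappa2\,\frac{\log N}{\log\log N}\right].
\end{equation}

By Theorem 2, this is optimal for Gaussian fields with $M\ge\ell/4$, and hence for every class that contains them. In the proof $N$ is large, and $X\lesssim Y$ means $X\le J^CY$.

Let $p_J$ be obtained by truncating $\varrho$ to $n<J$ and normalizing. On $|1-\eta|\le1+1/J$, both $|p-p_J|$ and $|p'-p_J'|$ are at most $1/N$. By Hoeffding's inequality, all the frequencies are within $J/\sqrt N$ of their means, except with probability $2Je^{-J}$. Equation~(\ref{leb}) and Markov's inequality for the derivative of the polynomial $f-p_J$ then give
\[
|f-p|+|f'-p'|\lesssim N^{-1/2}\quad\text{on }[0,\emax].
\]

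The truncated series of $A$ and $B$ are feasible in the first program, and their remainders on the interval are below $1/N$. The optimal value is thus $\lesssim N^{-1/2}$. The constraints on the coefficients imply $|a|,|b|\le e^{C(1+|\eta|^\kappa)}$. Using Eq.~(\ref{leb}) with $2J$ nodes, we find that $r=ap'+bp$ satisfies $|r|\lesssim N^{-1/2}$ on $[0,\emax]$.

Now consider the entire function $G=Ab-aB$. Equation~(\ref{ode}) gives $Gp=Ar$. On the interval $p\ge(1-\emax)^{\nb}\ge c$ by Jensen's inequality, so $|G|\lesssim N^{-1/2}$ there. Moreover $|G|\le e^{C(1+|\eta|^\kappa)}$. On $|\eta|\le3$, $G$ therefore differs from its Taylor polynomial of degree $K_N-1$ by at most $(C/K_N)^{K_N/\kappa}\le N^{-1/2}$. Applying Eq.~(\ref{leb}) to that polynomial yields
\[
|G|\lesssim\varepsilon_N:=e^{gK_N}N^{-1/2}\qquad\text{for }|1-\eta|\le1+1/J .
\]

Next we find a circle on which we can divide. The function $F=Aap$ is analytic and bounded by $C$ on $|1-\eta|<R$, and $F(0)=1$. By Jensen's formula it has at most $C$ zeros $\zeta_i$ in $|1-\eta|\le(1+3R)/4$. Dividing by their Blaschke factors and applying Harnack's inequality gives $|F|\ge c\prod_i|\eta-\zeta_i|$ on $|1-\eta|\le(1+R)/2$. Some circle $\Gamma$ centred at $1$, with radius between $1+1/(2J)$ and $1+1/J$, stays at a distance $c/J$ from all the $\zeta_i$. Each factor of $F$ is bounded above, so $|A|,|a|,|p|\ge J^{-C}$ on $\Gamma$.

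On $\Gamma$ we thus have $|r|=|Gp/A|\lesssim\varepsilon_N$. Cauchy's estimate then gives $\|ap_J'+bp_J\|_1\lesssim\varepsilon_N$. Since $p_J$ is feasible in the second program, $\hat r=a\hat p'+b\hat p$ also satisfies $\|\hat r\|_1\lesssim\varepsilon_N$. The degrees of $\hat r$ and $\hat p$ are below $2J$ and $J$, so $|\hat r|\lesssim\varepsilon_N$ and $|\hat p|\le e$ on $\Gamma$. Hence
\[
\left|\left(\frac{\hat p}{p}\right)'\right|=\frac{|p\,\hat r-\hat p\,r|}{|a\,p^2|}\lesssim\varepsilon_N\quad\text{on }\Gamma .
\]
Integrating along $\Gamma$, we find a constant $\gamma$ with $|\hat p-\gamma p|\lesssim\varepsilon_N$ on $\Gamma$, and so inside it by the maximum principle. At $\eta=0$ this reads $|1-\gamma|\lesssim\varepsilon_N$. Therefore $|\hat p-p|\lesssim\varepsilon_N$ on $\Gamma$, and Cauchy's estimate gives $d(\hat\varrho,\varrho)\lesssim\varepsilon_N$. As $J^C=e^{o(\ell)}$, Eq.~(\ref{lp}) follows.

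\section{Concluding remarks}
\label{s:end}

We have shown that, for Gaussian light of bounded energy, on/off detection recovers the whole photon distribution at nearly the shot-noise rate, whatever the number of modes. The energy penalty of \cite{brida} achieves the optimal error (\ref{main}) once the likelihood is maximized over Gaussian states, with the explicit multiplier (\ref{beta}) and $O(\log N/\log\log N)$ attenuator settings. The estimate (\ref{stab}) also applies after the fact: any Gaussian state of bounded energy that fits the data is close to the truth, however it was found.

The detector enters the leading exponent only through $g$, which is about $3.26$ for the efficiency $\emax=0.284$ of \cite{brida}. The lower bound shows that adaptive settings cannot improve this exponent, and that it is already needed to estimate the parity.

These results concern a fixed energy bound and calibrated detectors without dark counts. The constants depend on $E$ and have not been optimized, so we do not claim that the bounds are numerically informative at the brightness and sample size of that experiment. Finding the optimal error when the energy grows with $N$ remains open.

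\end{document}
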